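\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\title{How to Morph a Planar Graph on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar morphs between straight-line grid drawings of planar graphs. We prove that any two topologically equivalent drawings of an $n$-vertex planar graph, with width and height at most $D$, are joined by a planar morph with $O(n)$ linear steps, each of which ends on a grid of side $O(D^4n^8+n^{18})$. Edges stay straight, no connectivity is assumed, and the number of steps is asymptotically optimal. A polynomial grid size was previously known for trees and for Schnyder drawings of triangulations.
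\end{abstract}

\section{Introduction}

A \emph{planar morph} deforms one planar straight-line drawing of a graph into another, keeping the edges straight and crossing-free. The morphs studied in graph drawing are usually made of \emph{steps}, in each of which the vertex positions are interpolated linearly. Two quantities measure their quality: the number of steps, and the size of the grid needed to hold the drawings between the steps.

The first quantity is well understood. Cairns~\cite{Cairns} and Thomassen~\cite{Thomassen} proved that a planar morph exists whenever the two drawings are topologically equivalent. Alamdari et al.~\cite{Alamdari} proved that $O(n)$ steps suffice for $n$-vertex graphs, and that $\Omega(n)$ steps may be needed even for paths. Erickson and Lin~\cite{EL} gave a simpler $O(n)$-step algorithm for $3$-connected graphs, based on the barycentric method of Floater and Gotsman~\cite{FG}. All these constructions can bring vertices exponentially close to other vertices or edges; see Di Battista and Frati~\cite{DF} for an analysis of the barycentric method. Angelini et al.~\cite{Angelini} named the existence of morphs with polynomial area as the main challenge in the field.

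Positive answers are known in special cases. Barrera-Cruz, Haxell, and Lubiw~\cite{BHL} treated Schnyder drawings of triangulations. Our starting point is the work of Barrera-Cruz, Borrazzo, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite{Trees} on arbitrary grid drawings of \emph{trees}. For drawings of width at most $W$ and height at most $H$, they obtain $O(n)$ steps on an $O(D^3nW)\times O(D^3nH)$ grid, where $D=\max\{W,H\}$. They ask for an extension to richer classes, such as outerplanar graphs. Later results relax the model. Arseneva, Gangopadhyay, and Istomina~\cite{AGI} morph trees through a three-dimensional grid. Biedl, Lubiw, and Spalding-Jamieson~\cite{BLS} morph connected planar graphs on an $O(n)\times O(n)$ grid, with a constant number of bends per edge.

In this paper we extend the main theorem of~\cite{Trees} from trees to \emph{all planar graphs}, in the original model: $O(n)$ steps and a grid of side $O(D^4n^8+n^{18})$ always suffice (Theorem~\ref{th:main}). When $W=H$, the exponent of $D$ is the same as in~\cite{Trees}. The exponent of $n$ is larger, so for trees the bound of~\cite{Trees} remains the smaller one.

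The core of the proof concerns triangulations. A drawing is encoded by linear equations that express each inner vertex as a convex combination of its neighbors. We replace the equations of the given drawing by those of a target drawing, one vertex per step. This follows Erickson and Lin~\cite{EL}, who replace coefficients one edge per step, extending an observation of Chambers et al.~\cite{CELP}. The new ingredient is Lemma~\ref{le:key}: if every vertex that has lost its original equation lies well inside the convex hull of its neighbors, then \emph{no} face has become much thinner, however many equations have changed. To maintain this condition, we process the vertices along a canonical ordering and choose a target in which all the contours of the ordering are convex. Such drawings were constructed on a polynomial grid, for a different purpose, by Pak and Wilson~\cite{PW}. We give a direct construction with the estimates that we need.

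Section~\ref{se:pre} contains definitions and tools. Section~\ref{se:tri} deals with triangulations, and Section~\ref{se:gen} with arbitrary plane graphs. Section~\ref{se:con} extends the result to drawings that do not lie on a grid and lists what remains open.

\section{Preliminaries}\label{se:pre}

\paragraph{Plane graphs.}
All graphs are simple. A \emph{plane graph} is a graph together with a topological equivalence class of planar drawings. The class fixes the cyclic order of the edges at each vertex, the outer face, and the nesting of the components. A \emph{corner} is a sector between two consecutive edges at a vertex; a vertex of degree at most one has a single corner. A plane graph is \emph{framed} if its outer face is bounded by a $3$-cycle. The vertices of this cycle are \emph{outer} and the others are \emph{inner}. A \emph{triangulation} is a plane graph in which every face is bounded by a $3$-cycle.

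\paragraph{Drawings.}
A \emph{placement} maps vertices to points and edges to the corresponding segments. A \emph{drawing} of a plane graph is a placement that is planar and belongs to the prescribed class. A \emph{grid drawing} has integer coordinates; its \emph{width} and \emph{height} count the grid columns and rows that meet its bounding box. The \emph{clearance} of a placement is the smallest distance from a vertex to another vertex or to a non-incident edge.

The \emph{frame} is the triangle with corners $(0,0)$, $(1,0)$, $(\frac12,\frac12)$. Its diameter is $1$. For each framed graph we fix an orientation-preserving assignment of the outer vertices to these corners, and we call a placement \emph{framed} if it respects the assignment. A placement is \emph{$M$-integral} if its coordinates are multiples of $1/M'$ for some positive integer $M'\le M$. A drawing of a triangulation is \emph{$\delta$-thick} if every altitude of every inner face is at least $\delta$.

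\paragraph{Morphs.}
The \emph{step} $\langle X,Y\rangle$ is the family of placements $(1-t)X+tY$ with $t\in[0,1]$. It is \emph{unidirectional} if all the vectors $Y(u)-X(u)$ are parallel. A \emph{morph} $\langle\Delta_0,\dots,\Delta_k\rangle$ is a concatenation of $k$ steps. It is \emph{planar} if its placement at every time is a drawing. Bounds on the clearance or the thickness of a morph also refer to all times. A morph that starts at a drawing can cease to be planar only at a time when its clearance is zero.

\begin{observation}\label{ob}
\begin{enumerate}
\item[(a)] A $\delta$-thick drawing has clearance at least $\delta$.
\item[(b)] A triangle of area $\alpha$ inside the frame has all altitudes at least $2\alpha$. Hence every $M$-integral framed drawing can be completed, by adding edges, to a $(1/M^2)$-thick drawing of a triangulation.
\item[(c)] Moving each vertex of each $\Delta_i$ by at most $\eta$ decreases the clearance of $\langle\Delta_0,\dots,\Delta_k\rangle$ by at most $2\eta$.
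\end{enumerate}
\end{observation}

\begin{proof}
For (a), the open disk of radius $\delta$ around a vertex $u$ does not reach the side opposite to $u$ in any incident inner face. So it contains no other vertex and meets only edges incident to $u$. For (b), every side has length at most $1$, and every non-degenerate $M$-integral triangle has area at least $1/(2M^2)$. For (c), at every time each point of the placement is displaced by at most $\eta$.
\end{proof}

We use three published results.

\begin{fact}[Floater~\cite{Floater}, extending Tutte~\cite{Tutte}]\label{f:floater}
Consider a placement of a triangulation in which the outer vertices form a non-degenerate triangle with the prescribed orientation. If every inner vertex is a convex combination of all its neighbors with positive coefficients, then the placement is a drawing.
\end{fact}

\begin{fact}[de Fraysseix, Pach, and Pollack~\cite{FPP}]\label{f:fpp}
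Every $n$-vertex triangulation, and hence every $n$-vertex framed graph, has a $(2n-4)$-integral framed drawing.
\end{fact}

\begin{fact}[B\'ar\'any and Rote~\cite{BR}]\label{f:br}
Every $3$-connected $n$-vertex plane graph has a drawing on an $O(n^2)\times O(n^2)$ grid in which all faces are strictly convex polygons.
\end{fact}

We now prove three tools. The first is a quantitative form of a standard property of unidirectional steps~\cite{Alamdari}.

\begin{lemma}\label{le:uni}
A unidirectional step between two $\delta$-thick framed drawings of a triangulation is planar and $\delta$-thick.
\end{lemma}

\begin{proof}
The signed area of a face is an affine function of time, and the length of a side is a convex function of time. So the area stays positive, and the inequality $2\cdot\mathrm{area}\ge\delta\cdot\mathrm{length}$ holds at all times. By Observation~\ref{ob}(a), the clearance cannot approach zero.
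\end{proof}

A \emph{row} for a vertex $u$ is an equation $\varphi(u)=\sum_{z}\lambda_{uz}\varphi(z)$, where $z$ ranges over some of the neighbors of $u$ and the coefficients are positive and sum to $1$. We apply rows both to placements and to real functions on the vertices. Affine maps preserve the validity of a row. The second tool is the usual maximum principle.

\begin{lemma}\label{le:max}
Let each vertex of a set $W$ have a row, and suppose that from each vertex of $W$ one can leave $W$ by repeatedly passing to a vertex occurring in the current row. Let $\partial W$ be the set of vertices outside $W$ that occur in these rows. If a real function satisfies the rows and is non-negative on $\partial W$, then it is non-negative on $W$. Consequently, any values on $\partial W$ extend uniquely to a solution of the rows.
\end{lemma}

\begin{proof}
A negative minimum over $W\cup\partial W$ attained at $u\in W$ is also attained at every vertex in the row of $u$, and so eventually on $\partial W$. This proves the first statement. Applied to $\varphi$ and $-\varphi$, it shows that the square linear system formed by the rows has trivial kernel.
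\end{proof}

A point in the interior of the convex hull of a finite set is a convex combination of all its points with positive coefficients. Thus, given a drawing $\Gamma$ of a triangulation, we can fix for each inner vertex a row that is satisfied by $\Gamma$ and involves all the neighbors. We call it the \emph{$\Gamma$-row} of the vertex. A vertex is \emph{$\rho$-deep} in a placement if the disk of radius $\rho$ around it lies in the convex hull of its neighbors.

\begin{lemma}\label{le:key}
Let $\Gamma$ be a $\delta$-thick framed drawing of a triangulation and let $0<\rho\le1$. Let $X$ be a framed placement in which every inner vertex satisfies its $\Gamma$-row or is $\rho$-deep. Then $X$ is a $\rho\delta$-thick drawing.
\end{lemma}

\begin{proof}
For unit vectors $\nu,\nu'$ and for $0\le t<\rho$, define
\[
X_t(u)=X(u)-t\,\bigl(\Gamma(u)\cdot\nu'\bigr)\,\nu .
\]
We check that Fact~\ref{f:floater} applies to $X_t$.
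\begin{itemize}
\item On the outer vertices $X=\Gamma$. So the outer triangle of $X_t$ is the image of the frame under a linear map of determinant $1-t(\nu\cdot\nu')>0$.
\item A $\Gamma$-row that is satisfied by $X$ is satisfied by $X_t$, by linearity.
\item Let $u$ be $\rho$-deep in $X$. For every unit vector $\omega$, some neighbor $z$ has $(X(z)-X(u))\cdot\omega\ge\rho$. Since $|\Gamma(z)-\Gamma(u)|\le1$, we get $(X_t(z)-X_t(u))\cdot\omega\ge\rho-t>0$. Hence $X_t(u)$ is in the interior of the convex hull of its neighbors.
\end{itemize}
Thus every $X_t$ is a drawing, including $X_0=X$.

Consider an inner face $abc$, and let $h_X$ and $h_\Gamma$ be its altitudes from $c$ in $X$ and in $\Gamma$. Take for $\nu$ and $\nu'$ the unit normals of $ab$ that point towards $c$ in $X$ and in $\Gamma$, respectively. Then $a$ and $b$ receive the same displacement in $X_t$, and the signed height of $c$ over $ab$ is $h_X-t\,h_\Gamma$. This does not vanish for any $t\in[0,\rho)$. Hence $h_X\ge\rho h_\Gamma\ge\rho\delta$.
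\end{proof}

\section{Planar Morphs of Triangulation Drawings}\label{se:tri}

Let $G$ be a triangulation with $n\ge4$ vertices. We construct a target drawing $\Pi$ of $G$ and then show how to reach it from any framed drawing in $n-3$ steps.

Let $v_1$, $v_2$, and $v_n$ be the outer vertices assigned to $(0,0)$, $(1,0)$, and $(\frac12,\frac12)$. Fix a \emph{canonical ordering} $v_1,\dots,v_n$ of $G$~\cite{FPP}, and let $G_k$ be the subgraph induced by $v_1,\dots,v_k$. There are paths $C_2,\dots,C_n$ from $v_1$ to $v_2$, called \emph{contours}, such that $C_2$ is the edge $v_1v_2$ and the following hold for $k\ge3$.
\begin{itemize}
\item $G_k$ is the part of $G$ on and inside the cycle $C_k+v_1v_2$.
\item The neighbors of $v_k$ in $G_{k-1}$ form a subpath $w_0,\dots,w_{s+1}$ of $C_{k-1}$, with $s\ge0$, and each $v_kw_iw_{i+1}$ is an inner face.
\item $C_k$ is obtained from $C_{k-1}$ by replacing $w_1,\dots,w_s$ with $v_k$.
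\end{itemize}
Call $w_1,\dots,w_s$ the \emph{children} of $v_k$, in left-to-right order. Each inner vertex has exactly one parent, so this defines an ordered tree on $v_3,\dots,v_n$ rooted at $v_n$. Throughout this section, let
\[
\rho=\frac1{13n^3},\qquad \mu=\frac1{3n^2}.
\]

\begin{lemma}\label{le:target}
There is a framed drawing $\Pi$ of $G$ with the following properties, for every $k\ge3$ and with $v=v_k$ and $w_0,\dots,w_{s+1}$ as above.
\begin{enumerate}
\item[(a)] The cycle $C_k+v_1v_2$ is a strictly convex polygon. Its vertices other than $v$ and $w_0$ are at distance at least $\mu$ from the line $vw_0$.
\item[(b)] For $i=1,\dots,s$, the disk of radius $\rho$ around $w_i$ lies in the triangle $vw_{i-1}w_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assign coordinates, and afterwards scale them to fit the frame.

Number the leaves of the tree $1,\dots,m$ from left to right; note that $m+1\le n$. For a tree vertex $u$, let $m_u$ be the number of leaves in its subtree and let $x(u)$ be the mean of their numbers. Let $x(v_1)=0$ and $x(v_2)=m+1$. By downward induction on $k$, the internal vertices of $C_k$ own disjoint intervals of leaves, in increasing order. Hence $x$ increases by at least $1$ along each edge of each contour.

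We regard a contour as a piecewise-linear function of $x$. The \emph{bend} at an internal vertex is the slope on its left minus the slope on its right. Set $y(v_1)=y(v_2)=0$ and $y(v_n)=m(m+1)/4$, so that $C_n$ has bend $m$ at $v_n$. We define the other contours for decreasing $k$, maintaining that
\begin{equation}\label{eq:bend}
\text{each internal vertex $u$ of $C_k$ has bend at least }(1-1/n)^{n-k}m_u\ge m_u/3 .
\end{equation}
Suppose that $C_k$ is placed. Let $\kappa$ be its bend at $v=v_k$, and let $a=x(w_0)$ and $b=x(w_{s+1})$. For $a<\xi<b$, the function
\[
\tau_\xi(x)=\frac{(\min\{x,\xi\}-a)(b-\max\{x,\xi\})}{b-a}
\]
vanishes at $a$ and $b$ and has a single bend, equal to $1$, at $\xi$. On $[a,b]$, the height of $C_k$ above the chord $w_0w_{s+1}$ is $\kappa\tau_{x(v)}$. In particular, the height $h$ of $v$ above the chord satisfies $h\ge\kappa/2\ge m_v/6$. Place $w_1,\dots,w_s$ so that, on $[a,b]$, the height of $C_{k-1}$ above the chord is
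\[
\psi=\Bigl(1-\frac1n\Bigr)\kappa\sum_{i=1}^s\frac{m_{w_i}}{m_v}\,\tau_{x(w_i)} .
\]
If $s=0$, then $\psi=0$. If $s\ge1$, then $x(v)$ is the mean of the $x(w_i)$ with weights $m_{w_i}/m_v$. The first and last slopes of $\tau_\xi$ are affine in $\xi$, so the first and last slopes of $\psi$ are $1-1/n$ times those of $\kappa\tau_{x(v)}$. In both cases the bends at $w_0$ and $w_{s+1}$ do not decrease. The bend at a child $w_i$ is $(1-1/n)\kappa m_{w_i}/m_v$. Thus \eqref{eq:bend} is maintained, and $C_{k-1}$ is concave and lies weakly below $C_k$.

We record one more property for $s\ge1$. The lines of the edges $w_0w_1$ and $w_sw_{s+1}$ pass at vertical distance exactly $h/n$ below $v$. By concavity, the line of any edge between them is, at abscissa $x(v)$, no higher than one of these two lines. Hence
\begin{equation}\label{eq:above}
\text{$v$ lies at least $h/n$ above the line of each edge $w_iw_{i+1}$, for $0\le i\le s$.}
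\end{equation}

Now multiply the $x$-coordinates by $\sigma_x=1/(m+1)\ge1/n$ and the $y$-coordinates by $\sigma_y=2/(m(m+1))\ge2/n^2$. The result is a framed placement $\Pi$. The contours are concave and lie in the frame, so their edges and chords have slopes in $[-1,1]$. Below, $x$ and $h$ still denote the values before scaling.

Strict convexity in (a) follows from \eqref{eq:bend}. By \eqref{eq:bend} applied at $v$ or at $w_0$, every other vertex of $C_k$ lies at least $\sigma_y/3$ below the line $vw_0$. Its distance from that line is thus at least $\sigma_y/(3\sqrt2)\ge\mu$.

For (b), by \eqref{eq:bend} the vertex $w_i$ lies at least $\sigma_y/6$ above the line $w_{i-1}w_{i+1}$, so its distance from that line exceeds $\rho$. Together with \eqref{eq:above}, this also shows that $w_i$ is inside the triangle $vw_{i-1}w_{i+1}$. Let $L=x(w_i)-x(w_{i-1})\ge1$. By \eqref{eq:above}, twice the area of $vw_{i-1}w_i$ is at least $(h/n)L\sigma_x\sigma_y$. The horizontal extent of the segment $vw_{i-1}$ is at most $(m_v+L)\sigma_x\le2m_vL\sigma_x$. Its vertical extent exceeds the horizontal one by at most $h\sigma_y$, because both endpoints have height in $[0,h\sigma_y]$ above the chord $w_0w_{s+1}$. So the distance from $w_i$ to the line $vw_{i-1}$ is at least
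\[
\frac{(h/n)L\sigma_x\sigma_y}{4m_vL\sigma_x+h\sigma_y}
=\frac1n\Bigl(\frac{4m_v}{h\sigma_y}+\frac1{L\sigma_x}\Bigr)^{-1}
\ge\frac1{n(12n^2+n)}\ge\rho .
\]
The line $vw_{i+1}$ is treated symmetrically. This proves (b). Finally, $\Pi$ is a drawing by (b) and Fact~\ref{f:floater}.
\end{proof}

The \emph{$\Pi$-row} of the child $w_i$ of $v_k$ is the row that expresses $w_i$ as a convex combination of $v_k$, $w_{i-1}$, and $w_{i+1}$ in $\Pi$.

Given a framed drawing $\Gamma$ of $G$, we construct a morph as follows. Initially, every inner vertex uses its $\Gamma$-row. For $k=n,n-1,\dots,3$, switch the children of $v_k$ to their $\Pi$-rows, one at a time and from left to right. After each switch, move in one step to the framed placement that satisfies the current rows.

Both rows of a vertex involve its parent, and following parents leads to the outer vertex $v_n$. Hence Lemma~\ref{le:max} applies to every set of inner vertices, with either row for each of them. In particular, the placements above exist and are unique. The first is $\Gamma$ and the last is $\Pi$.

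\begin{theorem}\label{th:tri}
Let $\Gamma_0$ and $\Gamma_1$ be $\delta$-thick framed drawings of an $n$-vertex triangulation. There is a planar morph from $\Gamma_0$ to $\Gamma_1$ with $2n-6$ unidirectional steps that is, at all times, framed and $\frac{\delta^2}{1014\,n^8}$-thick.
\end{theorem}

\begin{proof}
The case $n=3$ is trivial. For $n\ge4$, we concatenate the morph from $\Gamma_0$ to $\Pi$ with the reverse of the morph from $\Gamma_1$ to $\Pi$. Each has $n-3$ steps. It remains to analyze the morph from a $\delta$-thick drawing $\Gamma$ to $\Pi$.

Let $\langle X,X'\rangle$ be the step that switches a vertex $w$, and let $\omega$ be a unit vector orthogonal to $X'(w)-X(w)$. The function $(X'-X)\cdot\omega$ vanishes at $w$ and at the outer vertices, and satisfies the current rows of all other vertices. By Lemma~\ref{le:max}, it vanishes everywhere. So the step is unidirectional. By Lemma~\ref{le:uni}, it suffices to prove that the placements between the steps are drawings with the stated thickness.

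Fix $k$, and let $v=v_k$ and $w_0,\dots,w_{s+1}$ be as before. For $0\le j\le s$, let $X_j$ be the placement in which the children of $v_n,\dots,v_{k+1}$ and the vertices $w_1,\dots,w_j$ have been switched. Let $W$ be the set of vertices strictly inside the cycle $C_k+v_1v_2$, and let $U$ be its complement. The inner vertices in $U$ are exactly the children of $v_n,\dots,v_{k+1}$, and their $\Pi$-rows involve only vertices of $U$. By Lemma~\ref{le:max}, $X_j=\Pi$ on $U$. So, by Lemma~\ref{le:target}(b), these vertices are $\rho$-deep in every $X_j$.

Lemma~\ref{le:key} now shows that $X_0$ is a $\rho\delta$-thick drawing. If $s\ge1$, the same holds for $X_s$, which plays the role of $X_0$ for $k-1$. Assume therefore that $1\le j<s$. We have to show that $w_1,\dots,w_j$ are deep in $X_j$.

Let $\ell$ be the signed distance from the line through $\Pi(v)$ and $\Pi(w_0)$, positive on the side of the polygon $C_k+v_1v_2$. We claim that
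\begin{equation}\label{eq:eta}
\eta:=\ell(X_j(w_{j+1}))\ge\mu\rho\delta .
\end{equation}
The rows of the vertices in $W$ involve only vertices of $G_k$. So $\ell\circ X_j\ge0$ on $G_k$, by Lemma~\ref{le:max}.

Let $g$ be the signed distance from the line through $X_0(v)$ and $X_0(w_j)$, positive at $X_0(w_{j+1})$. As $vw_jw_{j+1}$ is a face, $g(X_0(w_{j+1}))\ge\rho\delta$. In the drawing $X_0$, the edges $vw_0,\dots,vw_{s+1}$ appear in this order within the angle of a strictly convex polygon. Hence $g\circ X_0\le0$ at $v,w_0,\dots,w_j$. Moreover, $g\circ X_0\le1$ everywhere. Consider the function
\[
\varphi=\ell\circ X_j-\mu\,(g\circ X_0).
\]
By the above, it is non-negative at $v,w_0,\dots,w_j$. By Lemma~\ref{le:target}(a), it is non-negative at the other vertices of $C_k$. On $W\setminus\{w_1,\dots,w_j\}$ it satisfies the $\Gamma$-rows, since both $X_0$ and $X_j$ do. Lemma~\ref{le:max} gives $\varphi(w_{j+1})\ge0$, which proves \eqref{eq:eta}.

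Next, consider the affine map
\[
B(z)=z+\frac{\ell(z)}{\eta}\bigl(\Pi(w_{j+1})-X_j(w_{j+1})\bigr).
\]
By Lemma~\ref{le:max}, $X_j$ lies in the frame. So $\eta\le1$, and $B$ stretches distances by a factor of at most $1+1/\eta\le2/\eta$. The placement $B\circ X_j$ agrees with $\Pi$ at $v$, $w_0$, and $w_{j+1}$, and it satisfies the $\Pi$-rows of $w_1,\dots,w_j$. By Lemma~\ref{le:max}, it agrees with $\Pi$ at $w_1,\dots,w_j$ too. Thus, for $1\le i\le j$, the map $B$ sends the vertex $w_i$ and the triangle $vw_{i-1}w_{i+1}$ of $X_j$ to those of $\Pi$; in particular, $B$ is invertible. By Lemma~\ref{le:target}(b), $w_i$ is $(\rho\eta/2)$-deep in $X_j$.

Every switched vertex is therefore $(\rho\eta/2)$-deep. By Lemma~\ref{le:key} and \eqref{eq:eta}, $X_j$ is a drawing with thickness at least $\rho^2\mu\delta^2/2=\delta^2/(1014\,n^8)$.
\end{proof}

\section{Planar Morphs of Plane-Graph Drawings}\label{se:gen}

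We now prove our main result.

\begin{theorem}\label{th:main}
Let $G$ be an $n$-vertex plane graph, and let $\Gamma_0$ and $\Gamma_1$ be planar straight-line grid drawings of $G$ with width and height at most $D$. There is a planar morph $\langle\Gamma_0=\Delta_0,\Delta_1,\dots,\Delta_k=\Gamma_1\rangle$ with $k\in O(n)$ in which every $\Delta_i$ is a grid drawing with width and height in $O(D^4n^8+n^{18})$.
\end{theorem}

Theorem~\ref{th:tri} does not apply directly, because $\Gamma_0$ and $\Gamma_1$ need not extend to drawings of the same triangulation. For connected graphs we overcome this by passing through a drawing with strictly convex faces, as is done for $3$-connected graphs in~\cite{EL}.

\begin{lemma}\label{le:conn}
Any two $M$-integral framed drawings of a connected framed graph with $N$ vertices are joined by a framed planar morph with $O(N)$ steps and clearance $\Omega\bigl(1/(M^4N^{10}+N^{16})\bigr)$.
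\end{lemma}

Let $G^+$ be the framed graph obtained by enclosing $G$ in a new $3$-cycle. Each inner face $F$ of $G^+$ is bounded from the outside by one component, its \emph{owner}. The other components on its boundary are its \emph{islands}. For each face $F$ with at least one island, fix one corner in $F$ of the owner and one of each island. A \emph{connector} is a plane graph obtained from $G^+$ by inserting in each such face a new vertex $c_F$, its \emph{hub}, joined to the fixed corners. A connector is connected and has $O(n)$ vertices. Two connectors differ only in the cyclic orders of the edges at the hubs. The next lemma changes these orders.

\begin{lemma}\label{le:perm}
For any two connectors $S_0$ and $S_1$, there are $O(n^2)$-integral framed drawings $\Lambda_0$ of $S_0$ and $\Lambda_1$ of $S_1$ whose restrictions to $G^+$ are joined by a framed planar morph with $O(n)$ steps and clearance $\Omega(1/n^4)$.
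\end{lemma}

We derive the theorem first and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $i=0,1$, translate $\Gamma_i$ by an integer vector into $[3D,4D]\times[D,2D]$, scale it by $1/(8D)$, and add the frame. This gives an $8D$-integral framed drawing $\Gamma_i^+$ of $G^+$. We transform it in three phases. Each phase is a morph of a supergraph of $G^+$, and restricting it to $G^+$ cannot decrease its clearance.

\begin{enumerate}
\item By Observation~\ref{ob}(b), complete $\Gamma_i^+$ to an $\Omega(1/D^2)$-thick drawing of a triangulation $T_i$. Let $\Theta_i$ be the drawing of $T_i$ given by Fact~\ref{f:fpp}, which is $\Omega(1/n^2)$-thick. Theorem~\ref{th:tri} gives a morph to $\Theta_i$ with clearance $\Omega(1/(D^4n^8+n^{12}))$.

\item Let $A_i$ be $G^+$ together with a minimal set of edges of $T_i$ that makes it connected. These edges are bridges of $A_i$, so they split no face of $G^+$. We can therefore insert the hubs and their edges into $A_i$ without crossings. The resulting framed graph contains $A_i$ and a connector $S_i$. Let $\Theta_i'$ be its drawing given by Fact~\ref{f:fpp}. Lemma~\ref{le:conn}, applied to $A_i$, gives a morph from $\Theta_i$ to $\Theta_i'$ with clearance $\Omega(1/n^{16})$.

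\item Let $\Lambda_0$ and $\Lambda_1$ be the drawings given by Lemma~\ref{le:perm} for $S_0$ and $S_1$. Lemma~\ref{le:conn}, applied to $S_i$ with $M\in O(n^2)$, gives a morph from $\Theta_i'$ to $\Lambda_i$ with clearance $\Omega(1/n^{18})$.
\end{enumerate}

Concatenate the three phases for $i=0$, the morph of Lemma~\ref{le:perm}, and the reverse of the three phases for $i=1$. The result is a framed morph from $\Gamma_0^+$ to $\Gamma_1^+$ with $O(n)$ steps and clearance $\varepsilon\in\Omega(1/(D^4n^8+n^{18}))$.

Let $Z$ be the smallest multiple of $8D$ that is at least $3/\varepsilon$. Scale the morph by $Z$ and delete the frame. In each drawing between steps, round every vertex to a nearest grid point. By Observation~\ref{ob}(c), the clearance is still at least $3-\sqrt2>1$. Rounding does not affect the first and last drawings, so the morph is planar. Its drawings have width and height at most $Z+1$.

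The first and last drawings are images of $\Gamma_0$ and $\Gamma_1$ under a positive scaling and a translation. The step from a drawing to such an image consists of such images, and so is planar. Adding one step at each end completes the morph.
\end{proof}

\subsection{Proof of Lemma~\ref{le:conn}}

Let $A$ be the graph, and let $\Theta_0$ and $\Theta_1$ be its drawings. We extend both to drawings of one $3$-connected graph $H$, by inserting a cycle along the boundary of each inner face.

For $i=0,1$, complete $\Theta_i$ to a $(1/M^2)$-thick drawing of a triangulation $T_i$, and call the added edges \emph{dummy}. For each inner face $uvw$ of $T_i$, with its vertices in any order, and for each dummy edge $uv$, in either order, define the points
\[
p(u,v,w)=\frac{9u+2v+w}{12},\qquad q(u,v)=\frac{3u+v}{4}.
\]
Consider a corner $\gamma$ of an inner face of $A$, at a vertex $u$. The dummy edges divide it among faces $uz_0z_1,\dots,uz_{t-1}z_t$ of $T_i$, where $t\ge1$. Draw the path
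\[
R_\gamma=\bigl(p(u,z_0,z_1),\ p(u,z_1,z_0),\ q(u,z_1),\ p(u,z_1,z_2),\ \dots,\ p(u,z_t,z_{t-1})\bigr),
\]
which has $3t-1$ vertices, and join each of its vertices to $u$ by a \emph{spoke}. Moreover, for each edge $uv$ of $A$ and each inner face $uvw$ of $T_i$, join $p(u,v,w)$ to $p(v,u,w)$.

As $A$ is connected, each of its inner faces is bounded by one closed walk. So the paths and the joining edges in that face form one cycle, its \emph{ring}. The spokes divide the region between the walk and the ring into triangles and trapezoids, with one trapezoid for each occurrence of an edge in the walk.

Let $f$ be an inner face of $T_i$. The part of $f$ inside the ring is a convex polygon. Namely, it consists of the points whose barycentric coordinates in $f$ are all at most $3/4$ and, for each non-dummy side of $f$, whose coordinate opposite to that side is at least $1/12$. Triangulate this polygon using all the ring vertices on its boundary, and triangulate the trapezoids. All the resulting triangles in $f$ have corners whose barycentric coordinates are multiples of $1/12$. Hence each has area at least $\mathrm{area}(f)/144$.

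The path $R_\gamma$ may have different numbers of vertices for $i=0$ and $i=1$. In that case, subdivide the first edge of the shorter path into equal parts, at most $3N$ of them, so that the numbers agree. Join the new vertices to the opposite vertex in each of the two triangles incident to that edge. One of these two vertices is $u$, and the new edges to $u$ are again spokes. The subdivided edges are pairwise disjoint, so no triangle is split twice.

We obtain a framed drawing of a triangulation $T_i'$. Each of its inner faces lies in a face $f$ of $T_i$ and has area at least $\mathrm{area}(f)/(432N)$. The smallest altitude of a triangle is twice its area divided by its diameter. So the drawing is $1/(432NM^2)$-thick.

Let $H$ consist of $A$, the rings, and the spokes. This plane graph is the same for $i=0$ and $i=1$, and it is a spanning subgraph of $T_0'$ and of $T_1'$. It has $O(N)$ vertices, since the values of $t$ sum to $O(N)$ in each $T_i$.

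To see that $H$ is $3$-connected, we use the standard criterion: every face is bounded by a cycle, and two faces that meet do so in a single vertex or a single edge. The first condition holds by construction. For the second, there are three cases.
\begin{itemize}
\item A triangle or trapezoid has exactly two ring vertices, and they are consecutive on the ring. So it meets the face inside the ring in one edge.
\item Two other faces with a common ring vertex lie on the two sides of its spoke. At least one of them is a triangle, because every $R_\gamma$ has at least two vertices. So they share only the spoke.
\item If two faces share two vertices of $A$, then each is a trapezoid or the outer face, and they share exactly one edge of $A$.
\end{itemize}

Take the drawing of $H$ given by Fact~\ref{f:br} and map it affinely onto the frame. Any three vertices of a face then span a triangle of area $\Omega(1/N^4)$. The faces are strictly convex, and $T_i'$ is obtained by adding non-crossing chords to them. So this placement is an $\Omega(1/N^4)$-thick framed drawing of both $T_0'$ and $T_1'$. We morph to it from $\Theta_0$ by Theorem~\ref{th:tri} applied to $T_0'$, and from it to $\Theta_1$ by Theorem~\ref{th:tri} applied to $T_1'$. In both applications $1/\delta\in O(NM^2+N^4)$, which gives the stated clearance. \qed

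\subsection{Proof of Lemma~\ref{le:perm}}

We enclose each island in a triangle and then rearrange the triangles.

Let $F$ be a face of $G^+$ with islands $K_1,\dots,K_d$. The edges at $c_F$ are bridges of $S_0$. So, for each $j$, we can add two vertices that form with $c_F$ a $3$-cycle $t(K_j)$, whose interior contains precisely $K_j$, the edge from $c_F$ to $K_j$, and everything nested in $K_j$. We add two more vertices that form with $c_F$ a $3$-cycle $t(F)$, which encloses precisely $t(K_1),\dots,t(K_d)$ and their contents. Do this for every face with islands. For the component $K$ formed by the outer vertices, let $t(K)=K$.

Triangulate the resulting graph and draw it by Fact~\ref{f:fpp}. Let $\Lambda_0$ be the induced drawing of $S_0$. All inner faces of the triangulation have area at least some $\alpha\in\Omega(1/n^2)$. The \emph{piece} of a component $K$ is the set of these faces that lie inside $t(K)$, but not inside $t(F)$ for any face $F$ owned by $K$.

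We process the faces $F$ with $d\ge2$ islands one after the other. Use affine coordinates in which the current triangle $t(F)$ has its apex $c_F$ at height $1$ and its base at height $0$. The hub stays in place, while the triangles $t(K_1),\dots,t(K_d)$ move simultaneously in four steps, each with its own copy of the apex. A triangle carries its content by the affine map that its corners determine, so every vertex moves linearly in each step.

\begin{enumerate}
\item Slide the two corners of $t(K_j)$ other than $c_F$ along their rays from $c_F$ to the base of $t(F)$. Each triangle grows within its own wedge at $c_F$, and ends with an interval $I_j$ as its base.

\item Shrink $t(K_j)$ by the factor $1/d$, about one of its points at height $(j-1)/(d-1)$. It stays within its previous position, and ends up spanning the heights from $(j-1)/d$ to $j/d$.

\item Choose intervals $I_j'$ on the base of $t(F)$, with disjoint interiors and with $|I_j'|=|I_j|$, in the order prescribed by $S_1$. Let $t_j'$ be the triangle with apex $c_F$ and base $I_j'$. Move $t(K_j)$ to the triangle obtained by shrinking $t_j'$ as in Step~2. The motion is horizontal and preserves the length of the base, and hence the area. Each triangle stays in its own horizontal strip and, by convexity, in $t(F)$.

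\item Expand $t(K_j)$ to $t_j'$.
\end{enumerate}

At all times the moving triangles lie in $t(F)$ and have disjoint interiors. So the pieces have disjoint interiors, and each is an orientation-preserving affine image of its initial drawing. During the four steps no area drops below $1/d^2$ times its value before them, and after them no area is smaller than before. Thus losses do not accumulate. Every face of every piece always has area at least $\alpha/n^2$, and so has altitudes at least $2\alpha/n^2$.

Each vertex of $G^+$ is surrounded, within the frame, by faces of the piece of its component. As in Observation~\ref{ob}(a), the morph of $G^+$ has clearance at least $2\alpha/n^2$. It has $O(n)$ steps.

At the end, every apex is back at its hub, and we have a drawing of $S_1$. Every face of every piece, and every triangle $t(F)$, now has area at least $\alpha$. We claim that this drawing has clearance at least $2\alpha$. For the vertices of $G^+$ the argument is as above. The open disk of radius $2\alpha$ around a hub $c_F$ is covered by $t(F)$ and by the faces at $c_F$ in the piece of the owner of $F$. Inside $t(F)$, the graph $S_1$ is confined to the triangles $t(K_j)$. The part of the disk in $t(K_j)$ is covered by the faces at $c_F$ in the piece of $K_j$. So the disk contains no other vertex of $S_1$ and meets only edges incident to $c_F$, which proves the claim.

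Finally, let $M$ be the smallest even integer that is at least $2/\alpha$. In one more step, round all coordinates to nearest multiples of $1/M$. The outer vertices do not move, and by Observation~\ref{ob}(c) the clearance stays at least $\alpha$. The result is the required drawing $\Lambda_1$. \qed

\section{Conclusions and Open Problems}\label{se:con}

We proved that a linear number of steps and a polynomial grid can be achieved together, for all plane graphs and without bends. In particular, if the input coordinates have $O(\log n)$ bits, then the morph can be described with $O(\log n)$ bits per vertex and step.

As observed in~\cite{Trees}, assuming that the input lies on a grid loses no generality. Define the \emph{resolution} of a drawing as its diameter divided by its clearance.

\begin{corollary}
Any two drawings of an $n$-vertex plane graph with resolution at most $r$ are joined by a planar morph with $O(n)$ steps whose resolution is $O(r^4n^8+n^{18})$ at all times.
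\end{corollary}

\begin{proof}
Scale each drawing so that its clearance is $3$, and then round its vertices to the grid. By Observation~\ref{ob}(c), these two steps are planar and keep the resolution in $O(r)$. Now apply Theorem~\ref{th:main} with $D\in O(r)$. The first and last steps of that morph preserve the resolution. During the others, the clearance exceeds $1$ and the diameter is $O(r^4n^8+n^{18})$.
\end{proof}

The number of steps is optimal in the worst case~\cite{Alamdari}, but we have not determined the optimal grid size. For inputs on an $O(n)\times O(n)$ grid, Theorem~\ref{th:main} gives side $O(n^{18})$. Whether side $O(n)$ suffices, as asked in~\cite{BLS}, remains open. A second question concerns the factor $\delta^2$ in Theorem~\ref{th:tri}. It arises only while some, but not all, of the children of a vertex have been switched; the other drawings between steps are $\Omega(\delta/n^3)$-thick. Is there always a morph with $O(n)$ steps and thickness $\delta/n^{O(1)}$? A positive answer would replace $D^4$ by $D^2$ in Theorem~\ref{th:main}, up to powers of $n$.

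\end{document}
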